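\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Her}{\mathsf{H}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Elation generalised quadrangles of order $(s,t)$, where $s>t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that an elation generalised quadrangle of order $(s,t)$, with
  $s>t$ and an elation group of class two, is a skew translation quadrangle
  or has order $(q^3,q^2)$. In the second case, for $q$ odd, it is the dual
  of $\Her(4,q^2)$. When $q$ is an odd prime, we prove that this dual is the
  only elation quadrangle of its order, with no assumption on the group.
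\end{abstract}

\maketitle

\section{Introduction}

A \textit{generalised quadrangle} of \textit{order} $(s,t)$ is a point-line
geometry with $s+1$ points on each line and $t+1$ lines on each point, in
which a point off a line is collinear with exactly one point of that line.
Most constructions of finite examples start from a group and a so-called
Kantor family of subgroups, and they produce \textit{elation generalised
quadrangles} (see Section~\ref{background}). To our knowledge, every known
elation quadrangle is a translation quadrangle, a skew translation
quadrangle, the Hermitian quadrangle $\Her(4,q^2)$, or the dual of
$\Her(4,q^2)$. One would like to know whether a Kantor family can produce
anything else. We study this question for $s>t$.

Bloemen, Thas, and Van Maldeghem \cite{BTvM} proved that an elation
quadrangle with $s$ prime is classical. Bamberg, Penttila, and Schneider
\cite{BPS} proved that one with $t$ prime is classical or a flock
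quadrangle, and a main step in their proof is to show that the elation group
has nilpotency class two. When $t$ is a proper prime power, there are two
new difficulties. The order is no longer forced, since the usual
divisibility conditions allow $(q^{a+1},q^a)$ for every $a\ge1$. Also, the
dual of $\Her(4,q^2)$, of order $(q^3,q^2)$, is an example which is not a
skew translation quadrangle. The structure theory developed in
\cite{Feng,KThas} is mainly concerned with skew translation quadrangles. Our
main result deals with all the others, for groups of class two.

\begin{thm}\label{main}
  Let $\mathcal S$ be an elation generalised quadrangle of order $(s,t)$,
  where $s>t>1$, whose elation group $G$ is nilpotent of class at most two.
  Then one of the following holds:
  \begin{enumerate}
  \item[(i)] $\mathcal S$ is a skew translation quadrangle;
  \item[(ii)] $(s,t)=(q^3,q^2)$ for a prime power $q$, and $G$ is isomorphic
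    to the elation group of the dual of $\Her(4,q^2)$.
  \end{enumerate}
  If {\rm(ii)} holds and $q$ is odd, then $\mathcal S$ is isomorphic to the
  dual of $\Her(4,q^2)$.
\end{thm}

The classical quadrangles with $s>t$, the flock quadrangles and the Roman
quadrangles all have elation groups of class two. In the first case not
covered by \cite{BTvM,BPS} in which (ii) can occur, we remove the hypothesis
on the group.

\begin{thm}\label{prime}
  If $p$ is an odd prime, then every elation generalised quadrangle of order
  $(p^3,p^2)$ is isomorphic to the dual of $\Her(4,p^2)$.
\end{thm}

These results fall short of a full classification for $s>t$. Elation groups
of larger class do exist \cite{Rostermundt}, and apart from
Theorem~\ref{prime} we do not treat them. For $q$ even, we determine the
order and the group in case (ii), but not the quadrangle.

Both theorems rest on the following description of the centre of $G$.

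\begin{thm}\label{centre}
  Let $G$ be a group of class at most two, with centre $Z$, which admits a
  Kantor family $\{A_i\}$, $\{A_i^*\}$ of order $(s,t)$, where $s>t>1$. Put
  $q=s/t$. Then $q$ is a prime power, and one of the following holds:
  \begin{enumerate}
  \item[(i)] $|Z|=t$ and $Z\le A_i^*$ for all $i$;
  \item[(ii)] $t=q^2$, $|Z|=q^4$, and $|A_i\cap Z|=q$ for all $i$.
  \end{enumerate}
\end{thm}

The closest earlier results that we know of are those of Hachenberger
\cite{Hach}, who starts from a normal subgroup on which the Kantor family
induces a factorisation. In Theorem~\ref{centre}, the factorisation is part
of the conclusion. Our use of the group algebra follows Feng \cite{Feng},
and Lemma~\ref{benson} is a form of Benson's congruence \cite{Benson}.

Section~\ref{background} collects the definitions, and
Section~\ref{characters} studies the irreducible characters of an elation
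group. Theorem~\ref{centre} is proved in Section~\ref{proofcentre}. Case (ii)
is analysed in Section~\ref{hermitian}, and Theorems~\ref{main} and
\ref{prime} are proved in Sections~\ref{proofmain} and \ref{proofprime}.

We write $\Irr(G)$ for the set of irreducible complex characters of $G$, and
all representations are taken to be unitary. The elements which act as
scalars in a representation affording $\chi\in\Irr(G)$ form a normal
subgroup $Z(\chi)$. We have $\chi(1)^2\le|G:Z(\chi)|$, with equality
precisely when $\chi$ vanishes outside $Z(\chi)$, and equality holds if
$G/Z(\chi)$ is abelian \cite[2.30, 2.31]{Isaacs}. In a group of class two
the commutator is multiplicative in each argument, so
$[a,H]=\{[a,g]:g\in H\}$ is a subgroup whenever $H$ is.

\section{Generalised Quadrangles and Kantor Families}\label{background}

\subsection*{The basics}

All quadrangles in this paper are finite and have $s,t>1$. Higman's
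inequality gives $t\le s^2$, and if $t=s^2$, then any three pairwise
non-collinear points have exactly $s+1$ common neighbours
\cite[1.2.3, 1.2.4]{FGQ}. An \textit{elation group} with \textit{base point}
$\infty$ is a group of collineations which fixes every line on $\infty$ and
acts regularly on the points not collinear with $\infty$. A quadrangle with
such a group is an \textit{elation generalised quadrangle}. It is a
\textit{skew translation quadrangle} if the group contains $t$ elements
fixing every point collinear with $\infty$.

The stabiliser in $\mathrm{SU}(5,q)$ of a line of $\Her(4,q^2)$ has a
unipotent radical of order $q^8$ and class two. This radical fixes the line
pointwise and is regular on the lines skew to it. It is what we mean by the
elation group of the dual of $\Her(4,q^2)$.

A \textit{spread} of a group of order $n^2>1$ is a set of $n+1$ subgroups of
order $n$ which meet pairwise trivially. A group with a spread is elementary
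abelian, and the cosets of the components are the lines of a translation
plane \cite{Andre}. If a finite translation plane admits full groups of
shears about two different components, then it is a Moufang plane, and hence
Desarguesian \cite[Chapter VI]{HP}.

\subsection*{Kantor families}

Let $G$ be a group of order $s^2t$. A \textit{Kantor family} of order $(s,t)$
consists of subgroups $A_i\le A_i^*$ of orders $s$ and $st$, for
$0\le i\le t$, such that
$$A_i^*\cap A_j=1\quad\text{and}\quad A_iA_j\cap A_k=1$$
whenever $i,j,k$ are distinct. The second requirement is the \textit{triple
condition}. The associated quadrangle has as points the elements of $G$, the
cosets $A_i^*g$, and a symbol $\infty$. Its lines are the cosets $A_ig$ and
symbols $[A_i]$. The group $G$ is an elation group with base point $\infty$,
and every elation quadrangle is obtained in this manner \cite[\S8.2]{FGQ}. If
a normal subgroup of order $t$ lies in every $A_i^*$, then we have a skew
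translation quadrangle.

Comparing orders, we see that $G=A_i^*A_j$ for $i\ne j$, and that there is a
disjoint union
\begin{equation}\label{partition}
  G\setminus A_i^*=\bigcup_{j\ne i}A_i(A_j\setminus\{1\}).
\end{equation}
The next lemma is well known (compare \cite{Frohardt}).

\begin{lem}\label{pgroup}
  A nilpotent group with a Kantor family is a $p$-group.
\end{lem}

\begin{proof}
  Let $p$ be a prime dividing $s$, and let $s_p$ and $t_p$ be the $p$-parts
  of $s$ and $t$. Intersecting \eqref{partition} with the Sylow $p$-subgroup
  gives $ts_p(s_p-1)\le s_p^2t_p-s_pt_p$, and so $t=t_p$. As $t>1$, there is
  only one such prime.
\end{proof}

\section{Secant Characters}\label{characters}

From now on, $G$ is a $p$-group with a Kantor family of order $(s,t)$, where
$s>t$, and $q=s/t=p^h$. Note that $p$ has multiplicative order $2h$ modulo
$q+1$. So a power of $p$ is congruent to $1$ modulo $q+1$ exactly when it is
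an even power of $q$, and to $-1$ exactly when it is an odd power of $q$.

Fix a non-trivial $\chi\in\Irr(G)$, and let $P_i$ and $P_i^*$ be the
orthogonal projections onto the fixed spaces of $A_i$ and $A_i^*$ in a
representation affording $\chi$. These are the averages of the two
subgroups. The sum of all elements of $G$ acts as zero, so the factorisation
$G=A_i^*A_j$ and the partition \eqref{partition} give
\begin{equation}\label{frame}
  P_i^*P_j=P_jP_i^*=0\quad(i\ne j),\qquad
  \sum_{j\ne i}P_iP_j=\frac1q\,(P_i-P_i^*).
\end{equation}
Put $J(\chi)=\{i:P_i\ne0\}$. We call $\chi$ \textit{secant} if
$|J(\chi)|\ge2$. By \eqref{frame}, $\chi$ is secant whenever $P_i\ne P_i^*$
for some $i$.

\begin{lem}\label{linear}
  For all $i$, we have $A_i^*\le A_iG'$.
\end{lem}

\begin{proof}
  If $\chi$ is linear, then each projection is $0$ or $1$. The left side of
  the last equation in \eqref{frame} is then an integer, which forces
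  $P_i=P_i^*$. So a linear character that is trivial on $A_i$ is trivial on
  $A_i^*$.
\end{proof}

\begin{lem}\label{benson}
  For every non-trivial $\chi\in\Irr(G)$, the trace of $\sum_i(P_i-P_i^*)$
  is divisible by $q+1$. Moreover:
  \begin{enumerate}
  \item[(i)] $t$ is a power of $q$;
  \item[(ii)] if some $A_i$ contains a non-trivial central element of $G$,
    then $t$ is an even power of $q$;
  \item[(iii)] if a non-trivial central element of $G$ lies in every
    $A_i^*$, then $t$ is an odd power of $q$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $X=\sum_i(P_i-P_i^*)$. By \eqref{frame}, we have $X^2=(1+1/q)X$. So the
  trace of $X$ is an integer equal to $(q+1)/q$ times the rank of $X$, and
  the first assertion follows.

  Let $\pi_i$ and $\pi_i^*$ be the permutation characters of $G$ on the
  cosets of $A_i$ and $A_i^*$. The trace of $X$ is the multiplicity of $\chi$
  in $\Theta=\sum_i(\pi_i-\pi_i^*)$, and the trivial character does not occur
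  in $\Theta$. Hence every value of $\Theta$ is divisible by $q+1$. The value
  at the identity is $s(t^2-1)$, the value at an element as in (ii) is
  $s(t-1)$, and the value at an element as in (iii) is $-s(t+1)$.
\end{proof}

\begin{lem}\label{secant}
  Let $\chi$ be secant, and suppose that $A_i^*\le A_iZ(\chi)$ for all $i$.
  \begin{enumerate}
  \item[(i)] For $i\in J(\chi)$, the projection $P_i$ has rank one and
    $P_i^*=0$.
  \item[(ii)] If $v$ and $w$ are unit vectors fixed by $A_i$ and $A_j$, where
    $i\ne j$, then $|\langle v,w\rangle|^2=1/\chi(1)$.
  \item[(iii)] $\chi(1)=q(|J(\chi)|-1)$, and this is an even power of $q$,
    at least $q^2$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We have $G=A_jA_iZ(\chi)$. The projection onto $\langle v\rangle$ commutes
  with $A_iZ(\chi)$, so its average under conjugation by $A_j$ equals its
  average under conjugation by $G$. By Schur's lemma, this average is the
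  scalar $1/\chi(1)$. Evaluating at $w$ gives (ii).

  If $P_j$ had rank at least two, then we could choose $w$ orthogonal to $v$.
  Thus all the non-zero $P_j$ have rank one. Since $P_iP_j\ne0$ and
  $P_i^*P_j=0$, we obtain (i).

  Taking traces in \eqref{frame} now gives $(|J(\chi)|-1)/\chi(1)=1/q$. In
  particular, $|J(\chi)|-1$ is a power of $p$. By Lemma~\ref{benson}, it is
  congruent to $-1$ modulo $q+1$, and so it is an odd power of $q$.
\end{proof}

\section{The Proof of Theorem \ref{centre}}\label{proofcentre}

Suppose that $G$ has class at most two. By Lemma~\ref{pgroup}, the results of
Section~\ref{characters} apply. Let $Z$ be the centre of $G$, and put
$$V=G/Z,\quad V_i=A_iZ/Z,\quad Z_i=A_i\cap Z,\quad Z_i^*=A_i^*\cap Z,$$
$$y_i=|Z_i|,\qquad b_i=|V:V_i|=|V|y_i/s.$$
By Lemma~\ref{linear}, we have $A_i^*=A_iZ_i^*$. It follows that
$|Z_i^*:Z_i|=t$, that $b_i\le s$, and that $V=V_iV_j$ for $i\ne j$. It also
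follows that Lemma~\ref{secant} applies to every secant character.

Each $\varphi\in\Irr(Z)$ defines an alternating form
$B_\varphi(gZ,g'Z)=\varphi([g,g'])$ on $V$. Let $R_\varphi$ be its radical.
Every irreducible character of $G$ lying over $\varphi$ has degree
$n_\varphi=|V:R_\varphi|^{1/2}$. Define
$$J(\varphi)=\{i:Z_i\le\ker\varphi\},\qquad
\Phi_i=\{\varphi:Z_i\le\ker\varphi,\ Z_i^*\not\le\ker\varphi\}.$$
If $i\in J(\varphi)$, then $V_i$ is totally isotropic for $B_\varphi$, because
$A_i'\le Z_i$. Any two of the $V_i$ generate $V$. So if $|J(\varphi)|\ge2$,
then
\begin{equation}\label{lagrangian}
  \begin{gathered}
  \text{the groups $V_iR_\varphi/R_\varphi$, for $i\in J(\varphi)$, have
    order $n_\varphi$}\\
  \text{and are pairwise complementary in $V/R_\varphi$.}
  \end{gathered}
\end{equation}
We will also average over $\Phi_i$. For $j\ne i$ we have $Z_i^*\cap Z_j=1$, so
a proportion $1/y_j$ of the extensions to $Z$ of any character of $Z_i^*$ are
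trivial on $Z_j$. Hence
\begin{equation}\label{proportion}
  \text{a proportion $1/y_j$ of the $\varphi\in\Phi_i$ satisfy
    $j\in J(\varphi)$.}
\end{equation}

\begin{lem}\label{degree}
  There is an even power $n\ge q^2$ of $q$ such that, for all $i$ and all
  $\varphi\in\Phi_i$, we have $n_\varphi=n$ and $2\le|J(\varphi)|\le n+1$.
  Moreover, $n\le b_i$ and $n\le s/y_i$.
\end{lem}

\begin{proof}
  Let $\varphi\in\Phi_i$. Extend $\varphi$ to $A_iZ$ so that it is trivial on
  $A_i$, and induce to $G$. This gives a representation of degree $b_i$. Each
  of its constituents has $P_i\ne0$ and $P_i^*=0$, and so is secant. By
  Lemma~\ref{secant}, there are $b_i/n_\varphi$ constituents $\chi$, each of
  multiplicity one, and each has $|J(\chi)\setminus\{i\}|=n_\varphi/q$. Also,
  $n_\varphi\ge q^2$ is an even power of $q$.

  For $j\ne i$, the group $A_j$ is transitive on the cosets of $A_iZ$, so its
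  fixed space in the induced representation has dimension at most one. Thus
  the sets $J(\chi)\setminus\{i\}$ are pairwise disjoint subsets of
  $J(\varphi)$. Together with \eqref{lagrangian}, this shows that
  $$b_i/q\le|J(\varphi)|-1\le n_\varphi\le b_i.$$
  There is at most one even power of $q$ between $b_i/q$ and $b_i$, so
  $n_\varphi$ is constant on $\Phi_i$.

  If $i\ne j$, then $A_iA_j\ne G$, and so $\pi_i$ and $\pi_j$ have a
  non-trivial constituent in common. This constituent is secant, and by
  Lemma~\ref{secant}(i) it lies over an element of $\Phi_i\cap\Phi_j$. So the
  constant does not depend on $i$. Finally, $n\le|V_i|=s/y_i$ by
  \eqref{lagrangian}.
\end{proof}

\begin{lem}\label{twocases}
  Either $n=s$ or $n=t$.
\end{lem}

\begin{proof}
  Averaging $|J(\varphi)|-1\le n$ over $\Phi_0$, we find from
  \eqref{proportion} that
  \begin{equation}\label{harmonic}
    \sum_{j\ne0}\frac1{y_j}\le n.
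  \end{equation}
  The annihilators of the $V_j$ in $\Irr(V)$ meet pairwise trivially, so
  $\sum_j(b_j-1)<|V|$. Since $b_j\ge n\ge4$, this gives
  $\sum_jb_j<\frac43|V|$, that is, $\sum_jy_j<\frac43s$. By
  \eqref{harmonic} and the Cauchy--Schwarz inequality, $t^2<\frac43sn$. As
  $t$ and $qn$ are powers of $p$, it follows that $t\le qn$. We also have
  $n\le s=qt$, and $t$ is a power of $q$. Hence $n\in\{t/q,t,s\}$.

  If $n=t/q$, then $t$ is an odd power of $q$, and Lemma~\ref{benson}(ii)
  shows that $y_j=1$ for all $j$. This contradicts \eqref{harmonic}.
\end{proof}

We now consider the two possibilities in turn.

\medskip\noindent Case~(I): $n=s$. By Lemma~\ref{degree}, we have $y_i=1$ and
$b_i=s$. Since $b_i=|G:A_i^*Z|$, this means that $Z\le A_i^*$. So $Z=Z_i^*$
has order $t$, and conclusion (i) holds.

\medskip\noindent Case~(II): $n=t$. Here $t\ge q^2$, and $b_j\ge t$ and
$y_j\le q$ for all $j$. We first show that $b_j=t$ for at least three indices.

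Let $\varphi\in\Phi_i$, and write $R=R_\varphi$, so that $|R|=|V|/t^2$. By
\eqref{lagrangian}, the subgroup $R\cap V_j$ has index $b_j/t$ in $R$ for each
$j\in J(\varphi)$, and any two of these subgroups generate $R$. Their
annihilators in $\Irr(R)$ therefore meet pairwise trivially, and so
$$\sum_{j\in J(\varphi)}\Bigl(\frac{b_j}t-1\Bigr)\le\frac{|V|}{t^2}-1.$$
Average this over $\Phi_i$, using \eqref{proportion} and $1/y_j=|V|/(sb_j)$.
After multiplying by $st/|V|$, we obtain
$$\sum_{j\ne i}\Bigl(1-\frac t{b_j}\Bigr)\le q-y_i\le q-1.$$
Each non-zero term on the left is at least $1/2$. So at least
$t-2(q-1)\ge2$ indices $j\ne i$ have $b_j=t$. Applying this again, with $i$
chosen so that $b_i=t$, we find distinct $i,j,k$ with $b_i=b_j=b_k=t$.

By the triple condition, the product $Z_iZ_jZ_k$ is direct. Exactly
$|Z|/(y_iy_jy_k)$ characters of $Z$ are trivial on it, while only
$|Z|/(ty_iy_j)$ are trivial on $Z_i^*Z_j$. As $y_k<t$, there is some
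$\varphi\in\Phi_i$ with $j,k\in J(\varphi)$. The index computation above shows
that $R_\varphi\le V_i\cap V_j\cap V_k$. If $gZ\in R_\varphi$, then
$[g,A_l]\le Z_l$ for $l=i,j,k$, and hence
$$[g,G]\le Z_iZ_j\cap Z_iZ_k\cap Z_jZ_k=1.$$
So $R_\varphi=1$ and $|V|=t^2$.

Now $b_lb_m\le|V|$ for $l\ne m$, so every $b_l$ equals $t$. Thus $y_l=q$ for
all $l$, and $|Z|=q^2t$. The subgroups $Z_l$ and $Z_l^*$ therefore form a
Kantor family of order $(q,t)$ in $Z$. Higman's inequality gives $t\le q^2$,
so $t=q^2$ and conclusion (ii) holds. This proves Theorem~\ref{centre}.

\section{Kantor Families of Order $(q^3,q^2)$}\label{hermitian}

We keep the notation of Section~\ref{proofcentre}, and assume that we are in
Case~(II). The $V_i$ form a spread of $V$, so $V$ is elementary abelian. For
$i\ne j$ we have $Z=Z_i^*\times Z_j$. Consequently, a non-trivial $\varphi$
with $|J(\varphi)|\ge2$ lies in some $\Phi_i$. Every element of $\Phi_i$ has
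$R_\varphi=1$. Let $T_i$ be the group of $q$ characters of $Z$ that are trivial
on $Z_i^*$. For $j\ne i$, restriction maps $T_i$ bijectively onto $\Irr(Z_j)$.

\begin{lem}\label{commutators}
  If $a\in A_i\setminus Z$, then $[a,G]=Z_i^*$ and $[a,A_i]=Z_i$.
\end{lem}

\begin{proof}
  Let $U$ be the annihilator of $[a,G]$ in $\Irr(Z)$. Every $\varphi\in U$
  has $R_\varphi\ne1$. Choose $j\ne i$. The group $Z_i[a,A_j]$ contains
  $[a,G]$ and has order at most $q^3$. So at least $q$ characters are trivial
  on it. They belong to $U$, hence not to $\Phi_i$, and so they are precisely
  the elements of $T_i$. Thus $T_i\le U$.

  Suppose that $\varphi\in U\setminus T_i$. For each of the $q^2$ indices
  $m\ne i$, some element of the coset $\varphi T_i$ is trivial on $Z_m$. But
  this coset has only $q$ elements, and each is trivial on at most one $Z_m$.
  Hence $U=T_i$, that is, $[a,G]=Z_i^*$.

  It follows that $[a,A_j]$ lies in $Z_i^*\cap Z_j^*$, which has order $q^2$.
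  Since $[a,G]=[a,A_i][a,A_j]$ has order $q^3$, we must have $[a,A_i]=Z_i$.
\end{proof}

In particular, $G'=Z$, and so $Z$ is elementary abelian. We now write $V$ and
$Z$ additively, and we regard characters of $Z$ as elements of
$\Hom(Z,\F_p)$. Thus $B_\varphi$ takes values in $\F_p$. Let $L=\F_{q^2}$,
write $\bar x=x^q$, and let $\Tr$ and $\tr$ be the absolute traces of $L$ and
$\F_q$.

\begin{lem}\label{forms}
  Let $i,j,k$ be distinct. We can identify $V$ with $L^2$ so that the $V_l$
  are the one-dimensional $L$-subspaces, and $V_i$, $V_j$, $V_k$ are spanned
  by $(1,0)$, $(0,1)$, $(1,1)$. The map $\varphi\mapsto B_\varphi$ is then a
  bijection from $\Hom(Z,\F_p)$ onto the set of forms
  \begin{equation}\label{hermforms}
    \bigl((x,y),(x',y')\bigr)\mapsto
    \Tr\bigl(cx\bar x'+dy\bar y'+\lambda(x\bar y'-x'\bar y)\bigr),
  \end{equation}
  where $c,d,\lambda\in L$ and $c+\bar c=d+\bar d=0$.
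\end{lem}

\begin{proof}
  Put $X=V_i$ and $Y=V_j$, and let $\Pi$ be the annihilator of $Z_i+Z_j$. Then
  $\Hom(Z,\F_p)=T_i\oplus\Pi\oplus T_j$. By Lemma~\ref{commutators}, a non-zero
  $\tau\in T_l$ has radical exactly $V_l$. For $l\ne j$, write
  $V_l=\{x+M_lx:x\in X\}$, where $M_l\in\Hom(X,Y)$.

  Fix a non-zero $\tau\in T_i$. For each $l\ne j$, there is an element of $T_l$
  which agrees with $\tau$ on $Z_j$. It has the form $\tau+\mu+\tau'$, with
  $\mu\in\Pi$ and $\tau'\in T_j$. Since its radical is $V_l$, we have
  \begin{equation}\label{radical}
    B_\mu(x,y)=-B_\tau(M_lx,y),\qquad B_{\tau'}(x,x')=B_\tau(M_lx,M_lx')
  \end{equation}
  for all $x,x'\in X$ and $y\in Y$. The form $B_\tau$ is non-degenerate on $Y$,
  so the first equation shows that $l\mapsto\mu$ is injective, and hence onto
  $\Pi$. It follows that the set of all $M_l$ is closed under addition. So the
  translation plane of the spread admits a full group of shears about $V_j$.
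  As $j$ was arbitrary, the plane is Desarguesian. We may therefore identify
  $X$ and $Y$ with $L$, so that the $M_l$ are the multiplications by elements
  of $L$ and $M_k=1$.

  Let $W$ be the group of $q$ forms on $L$ obtained by restricting the
  $B_\tau$, for $\tau\in T_i$, to $Y$. By the second equation in
  \eqref{radical}, for every non-zero $m\in L$ the substitution
  $\omega(x,x')\mapsto\omega(mx,mx')$ carries $W$ onto the corresponding group
  of forms on $X$ coming from $T_j$. Taking $m=1$, we see that these two groups
  coincide. So $W$ is invariant under all these substitutions.

  Every $\F_p$-bilinear form on $L$ can be written uniquely as
  $$\Tr\Bigl(\,\sum_{r=0}^{2h-1}c_r\,x\,(x')^{p^r}\Bigr),$$
  and the substitution multiplies $c_r$ by $m^{1+p^r}$. If some member of $W$
  has $c_r\ne0$, then there are at most $q-1$ distinct non-zero powers
  $m^{1+p^r}$, and so $\gcd(1+p^r,q^2-1)\ge q+1$. This greatest common divisor
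  also divides $1+p^{2h-r}$, which forces $r=h$. The members of $W$ are
  alternating, so they are the $q$ forms $\Tr(cx\bar x')$ with $c+\bar c=0$.
  The first equation in \eqref{radical} now shows that the $B_\mu$, for
  $\mu\in\Pi$, restrict to $X\times Y$ as the forms $\Tr(\lambda x\bar y)$ with
  $\lambda\in L$. This gives \eqref{hermforms}. The map
  $\varphi\mapsto B_\varphi$ is injective because $G'=Z$.
\end{proof}

We need one further fact about the norm of $L$.

\begin{lem}\label{norm}
  Let $q$ be odd, and let $\ell:L\to\F_q$ be additive. If
  $x\bar x+\ell(x)\ne0$ for all $x\ne0$, then $\ell=0$.
\end{lem}

\begin{proof}
  There is an additive map $w:\F_q\to L$ such that
  $\tr(\gamma\ell(x))=\Tr\bigl(x\,\overline{w(\gamma)}\bigr)$ for all $\gamma$
  and $x$. Put $\psi(z)=\exp(2\pi\sqrt{-1}\,\tr(z)/p)$. For $\gamma\ne0$ we
  have $\sum_{x\in L}\psi(\gamma x\bar x)=-q$. By completing the square, we
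  find that the number of zeros of $x\bar x+\ell(x)$ is
  $$q-\sum_{\gamma\ne0}\psi\bigl(-w(\gamma)\overline{w(\gamma)}/\gamma\bigr).$$
  This number is $1$, so every term of the sum is $1$. Write
  $w(\gamma)=\sum_{i=0}^{h-1}w_i\gamma^{p^i}$ with $w_i\in L$. Then
  $$\tr\Bigl(\,\sum_{0\le i\le j<h}c_{ij}\,\gamma^{p^i+p^j-1}\Bigr)=0
  \quad\text{for all $\gamma\ne0$,}$$
  where $c_{ij}\in\F_q$ and $c_{ii}=w_i\bar w_i$.

  In base $p$, the number $p^i+p^j-1$ has the digit $p-1$ in its lowest $i$
  places, the digit $1$ in place $j$, and zeros elsewhere. Multiplication by
  $p$ modulo $q-1$ rotates these $h$ digits. Since $p-1\ne1$, for $i\ge1$ the
  exponent $2p^i-1$ occurs just once when the trace is expanded. Distinct
  characters of the multiplicative group of $\F_q$ are linearly independent,
  so $w_i=0$ for $i\ge1$. We are left with $\tr(w_0\bar w_0\gamma)=0$ for all
  $\gamma$. Thus $w=0$, and so $\ell=0$.
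\end{proof}

Lemma~\ref{norm} is false for even $q\ge4$, as one sees by taking
$\ell(x)=(wx+\bar w\bar x)^2$ with $w\ne0$ and $\tr(w\bar w)=0$. This is why
the last statement of Theorem~\ref{main} is restricted to odd $q$.

\section{The Proof of Theorem \ref{main}}\label{proofmain}

If conclusion (i) of Theorem~\ref{centre} holds, then $\mathcal S$ is a skew
translation quadrangle. So suppose that conclusion (ii) holds. By
Lemma~\ref{benson}(iii), conclusion (ii) also holds for the dual of
$\Her(4,q^2)$. It therefore suffices to show that $G$ is determined by $q$,
and that for $q$ odd the Kantor family is unique up to automorphisms of $G$.

\subsection*{The group}

By Lemma~\ref{forms}, the groups $V$ and $Z$, the spread, and the commutator
map $V\times V\to Z$ are determined by $q$. By Lemma~\ref{commutators}, so are
$Z_i=[V_i,V_i]$ and $Z_i^*=[V_i,V]$. A central extension of one elementary
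abelian $p$-group by another is determined by its commutator map and its
$p$-th power map. Here the power map $V\to Z$ sends each $V_i$ into $Z_i$.

An additive map $V\to Z$ with this property is zero, since it sends
$V_i\le V_j+V_k$ into $Z_i\cap(Z_j+Z_k)=0$. The difference of two power maps
belonging to the same commutator map is additive, so $G$ is determined by $q$.
If $p$ is odd, then the power map is itself additive, and $G$ has exponent
$p$.

\subsection*{The Kantor family}

Let $q$ be odd. We may take $G=V\times Z$, with
$$(u,z)(u',z')=\bigl(u+u',\,z+z'+\tfrac12[u,u']\bigr).$$
Then $A_i=\{(u,z):u\in V_i,\ z\in\ell_i(u)\}$ for some additive map
$\ell_i:V_i\to Z/Z_i$, and $A_i^*=A_iZ_i^*$. We will find
$\Lambda\in\Hom(V,Z)$ which induces every $\ell_i$. The automorphism
$(u,z)\mapsto(u,z+\Lambda u)$ then carries $V_i\times Z_i$ to $A_i$ and
$V_i\times Z_i^*$ to $A_i^*$, and this will complete the proof.

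Let $i,j,k$ be distinct, and let $u_i\in V_i$, $u_j\in V_j$, $u_k\in V_k$ have
sum zero. Unless these vectors are all zero, the triple condition says that
$$\tfrac12[u_i,u_j]+\ell_i(u_i)+\ell_j(u_j)+\ell_k(u_k)\ne0
\quad\text{in }Z/(Z_i+Z_j+Z_k).$$
In the coordinates of Lemma~\ref{forms}, we have $u_i=(x,0)$ and $u_j=(0,x)$
for some $x\in L$. The functionals which vanish on $Z_i+Z_j+Z_k$ correspond to
the forms \eqref{hermforms} with $c=d=0$ and $\lambda\in\F_q$. Such a
functional takes the value $\tr(\lambda x\bar x)$ on $\frac12[u_i,u_j]$. So we
may identify $Z/(Z_i+Z_j+Z_k)$ with $\F_q$ in such a way that
$\frac12[u_i,u_j]$ becomes $x\bar x$. Lemma~\ref{norm} now gives
\begin{equation}\label{cocycle}
  \ell_i(u_i)+\ell_j(u_j)+\ell_k(u_k)=0\quad\text{in }Z/(Z_i+Z_j+Z_k).
\end{equation}

Let $Z_i^\perp$ be the annihilator of $Z_i$, and put
$\Pi_{ij}=Z_i^\perp\cap Z_j^\perp$. If $\varphi$ lies in some $\Pi_{ij}$, then
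by \eqref{cocycle} there is a unique $f(\varphi)\in\Hom(V,\F_p)$ which
restricts to $\varphi\circ\ell_k$ on $V_k$ for every $k\in J(\varphi)$. The map
$f$ is additive on each $\Pi_{ij}$.

Fix one coordinate system as in Lemma~\ref{forms}. The forms
\eqref{hermforms} make $\Hom(Z,\F_p)$ into a vector space over $\F_q$, in which
$T_i$, $\Pi_{ij}$ and $Z_i^\perp$ are subspaces of dimensions $1$, $2$ and $3$.
For fixed $i$, the $q^2$ subspaces $\Pi_{ij}$ are distinct, so they are all the
complements to $T_i$ in $Z_i^\perp$. Hence $f$ is defined on
$Z_i^\perp\setminus T_i$, and $f(\varphi+\varphi')=f(\varphi)+f(\varphi')$
whenever $\varphi,\varphi'\in Z_i^\perp$ are independent modulo $T_i$. For such
a pair and for $\tau\in T_i$, we obtain
$$f(\varphi+\tau)+f(\varphi')=f(\varphi+\varphi'+\tau)
=f(\varphi)+f(\varphi'+\tau).$$
So $f(\varphi+\tau)-f(\varphi)$ does not depend on
$\varphi\in Z_i^\perp\setminus T_i$, and it is therefore additive in $\tau$. It
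follows that $f$ extends from $Z_i^\perp\setminus T_i$ to an additive map $f_i$
on $Z_i^\perp$.

The maps $f_0$ and $f_1$ agree on $\Pi_{01}$, so they have a common additive
extension $F$ to $Z_0^\perp+Z_1^\perp=\Hom(Z,\F_p)$. For $k\ne0,1$, the maps
$F$ and $f_k$ agree on $\Pi_{0k}+\Pi_{1k}=Z_k^\perp$. Let $\Lambda:V\to Z$ be
the transpose of $F$. For every $k$ and every
$\varphi\in Z_k^\perp\setminus T_k$, we have
$\varphi\circ\Lambda=\varphi\circ\ell_k$ on $V_k$. These $\varphi$ span
$Z_k^\perp$, so $\Lambda$ induces $\ell_k$. This proves Theorem~\ref{main}.

\section{The Proof of Theorem \ref{prime}}\label{proofprime}

Let $p$ be an odd prime, and let $G$ have a Kantor family of order
$(p^3,p^2)$, so that $q=p$ and $|G|=p^8$. By Lemma~\ref{benson}(iii),
conclusion (i) of Theorem~\ref{centre} cannot hold for $G$. In view of
Section~\ref{proofmain}, it is enough to prove that $G$ has class at most two.

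Choose a normal subgroup $N$ which is maximal subject to
$A_i^*\not\le A_iN$ for some $i$. Then there is some $\chi\in\Irr(G/N)$ with
$P_i\ne P_i^*$. This character is secant, and $\ker\chi=N$ by maximality. Put
$Y=Z(\chi)$. As $Y>N$, we have $A_k^*\le A_kY$ for all $k$. Since
$|J(\chi)|\le p^2+1$, Lemma~\ref{secant} gives $\chi(1)=p^2$ and
$|J(\chi)|=p+1$.

Let $V=G/Y$ and $V_k=A_kY/Y$. We have $|V|\ge\chi(1)^2=p^4$. Also,
$V=V_jV_k$ for $j\ne k$, so $|V|\le p^6$. We treat the three possible orders
separately.

\medskip\noindent Case~(I): $|V|=p^6$. Here $|Y|=p^2$ and $A_k\cap Y=1$ for all
$k$. Since $A_k^*\le A_kY$, it follows that $Y\le A_k^*$ for all $k$. But $Y$
contains a non-trivial central element of $G$, contrary to
Lemma~\ref{benson}(iii).

\medskip\noindent Case~(II): $|V|=p^5$. At most one $V_k$ has order less than
$p^3$. So we can choose $p$ indices $i\in J(\chi)$ with $|G:A_iY|=p^2$. For each
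of them, $\chi$ is induced from the action of $A_iY$ on the one-dimensional
fixed space of $A_i$. The images of that space under $G$ therefore form a set
$\mathcal B_i$ of $p^2$ mutually orthogonal one-dimensional subspaces. The
group $G$ is transitive on $\mathcal B_i\times\mathcal B_j$ for $i\ne j$. So by
Lemma~\ref{secant}(ii), unit vectors taken from members of different sets have
inner product of modulus $1/p$.

As $\chi(1)^2<|V|$, there is some $g\notin Y$ with $\chi(g)\ne0$. This element
fixes a member of each $\mathcal B_i$. Eigenvectors of $g$ which are not
orthogonal have the same eigenvalue, so $g$ acts by a single scalar $\eta$ on
all the fixed members of all the $\mathcal B_i$. Thus $\chi(g)=f\eta$, where
$f$ is the number of fixed members of any one $\mathcal B_i$. Now $p$ divides
$f$, and $f<p^2$ because $g$ is not scalar. Put $x=f/p^2$, so that
$1/p\le x<1$.

Each non-trivial cycle of $g$ on $\mathcal B_i$ contributes at most one
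dimension to the $\eta$-eigenspace. So this eigenspace has dimension at most
$f+(p^2-f)/p$. On the other hand, it contains $pf$ unit vectors, one from each
fixed member of each $\mathcal B_i$. Their Gram matrix $\Gamma$ has trace $pf$,
and $\Gamma^2$ has trace $pf(1+(p-1)x)$. By the Cauchy--Schwarz inequality, the
rank of $\Gamma$ is at least $pf/(1+(p-1)x)$. Comparing the two bounds gives
$p^2x\le(1+(p-1)x)^2$, that is,
$$(1-x)\bigl(1-(p-1)^2x\bigr)\ge0.$$
Hence $(p-1)^2\le1/x\le p$, which is false as $p$ is odd.

\medskip\noindent Case~(III): $|V|=p^4$. Let $\varphi$ be the linear character
by which $Y$ acts in $\chi$. Since $\chi(1)^2=|V|$, no other irreducible
character of $G$ lies over $\varphi$. If $A_k\cap Y=1$, then $\varphi$ extends
to $A_kY$, and the induced character has degree $p$ and lies over $\varphi$.
This is impossible. So $|V_k|\le p^2$ for all $k$, and equality holds because
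$V=V_jV_k$. Thus the $V_k$ form a spread, and $V$ is abelian.

The groups $Y_k=A_k\cap Y$ and $A_k^*\cap Y$ form a Kantor family of order
$(p,p^2)$ in $Y$. If $g\in Y$ lies in no $Y_k$, then $\infty$, $1$ and $g$ are
pairwise non-collinear points of the corresponding quadrangle. They have $p+1$
common neighbours, so $g$ lies in $p+1$ of the groups $A_j^*$. However, since
$G=A_kA_j^*$, every conjugate of $A_k$ meets $A_j^*$ trivially for $j\ne k$. It
follows that every conjugate of an element of $Y_k$ lies in $Y_k$. So $Y_k$ is
a normal subgroup of order $p$, and is therefore central. By \eqref{partition},
applied to $Y$, the $Y_k$ generate $Y$. Hence $G'\le Y\le Z(G)$, and
Theorem~\ref{prime} follows.

\end{document}
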